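\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\vu}{{\bf u}}
\newcommand{\vm}{{\bf m}}
\newcommand{\vq}{{\bf q}}
\newcommand{\vb}{{\bf b}}
\newcommand{\vF}{{\bf F}}
\newcommand{\vG}{{\bf G}}
\newcommand{\vQ}{{\bf Q}}
\newcommand{\vT}{{\bf T}}
\newcommand{\vV}{{\bf V}}
\newcommand{\D}{{\bf D}}
\newcommand{\cL}{{\cal L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pt}{\partial_t}
\newcommand{\Dt}{\frac{d}{dt}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\iO}{\int_\Omega}
\newcommand{\iQ}{\int_{Q_T}}
\newcommand{\pf}{\noindent{\it Proof.~}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}{Remark}

\title{Heat-conducting mixtures of ideal gases with Maxwell--Stefan diffusion: weak solutions without cold pressure}
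\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} We construct global weak solutions for a heat-conducting, reacting gas mixture on the three-dimensional torus, with viscosity proportional to the density. The pressure may be given by Boyle's law alone, with no cold and no radiative part. The Maxwell--Stefan matrix is general, and the data may be large and contain vacuum. The thermal energy equation holds as an equality and the total energy is conserved. The local balance of total energy holds with the flux of kinetic energy taken as a principal value. We show that this is unavoidable: for some admissible data the flux is not integrable for any weak solution.

\section{Introduction}

A mixture of dilute gases is usually described by Boyle's law for the partial pressures and by the Maxwell--Stefan equations for the diffusion fluxes. Near equilibrium the resulting system has global solutions, see Giovangigli \cite{VG}. For large data, the existence theory has relied on terms that are added to the state equation for the sake of the estimates. The aim of this paper is to remove them.

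The closest earlier result is due to Mucha, Pokorn\'y and Zatorska \cite{MPZ}. They take the viscosity equal to the density, which makes the Bresch--Desjardins (B-D) estimate available. To Boyle's law they add a radiative pressure and a cold pressure, the latter behaving like $\vr^{\gamma^+}$ at infinity and like $-\vr^{-\gamma^-}$ near vacuum. For one particular diffusion matrix, and a heat conductivity growing like $\vt^B$, they obtain weak solutions when
$$\gamma^+>3,\qquad \gamma^->\max\Big\{5,\frac{5\gamma^+-3}{\gamma^+-3}\Big\},\qquad B\ge8.$$
See also \cite{EZ,XX} for related results. The singular pressure goes back to the work of Bresch and Desjardins \cite{BD} on a single heat-conducting gas, and it is still used for related coupled models \cite{BKT}.

For constant viscosities, Druet \cite{Dr} treats isothermal mixtures with adiabatic exponent above $3$, and steady heat-conducting mixtures are studied in \cite{BJPZ}. For a single gas, Feireisl's theory \cite{F} requires an elastic part of the pressure and gives the thermal energy balance as an inequality. For degenerate viscosity, the singular pressure was removed in the barotropic case in \cite{VY,LX,LV,BVY}. For a single ideal gas, Guo and Xie \cite{GX} proved sequential stability of variational solutions. To our knowledge, existence for the pure Boyle law in this setting was open even for one species.

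We prove existence with no cold and no radiative pressure, for every $B\ge2$ and for general Maxwell--Stefan matrices. Two points carry the proof.

The first is a Galerkin scheme for the momentum $\vr\vu$ instead of the velocity. The density then lies in the same finite-dimensional space, so both the energy and the B-D identity hold exactly. The mass flux is used as the unknown in numerical work such as \cite{Eg}. For the species we use entropy variables, as in \cite{JS,MPZ}.

The second is that no anomalous dissipation occurs. We start from the velocity renormalization of Lacroix-Violet and Vasseur \cite{LV}, which holds up to a defect measure. Renormalizing the limit a second time identifies this measure and gives the kinetic energy equality. The viscous heating therefore converges strongly. For degenerate viscosity, energy equalities have been proved under additional hypotheses on the solution, see \cite{Yu,CZ}. Here it suffices that $\pi/\sqrt\vr\in L^2$, which the estimates provide. This resembles Kukavica's pressure criterion for incompressible flow \cite{K}. The temperature is handled by truncations as in \cite{BM}, and in vacuum by an idea of Feireisl \cite{F}.

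On $Q_T=(0,T)\times\Omega$, where $\Omega=\R^3/\mathbb Z^3$, we consider
\begin{equation}\label{sys}
\begin{aligned}
&\pt\vr+\Div(\vr\vu)=0,\\
&\pt(\vr\vu)+\Div(\vr\vu\otimes\vu)=\Div\vT,\\
&\pt E+\Div(E\vu-\vT\vu+\vQ)=0,\\
&\pt\vr_k+\Div(\vr_k\vu+\vF_k)=\vr\vt\omega_k,\qquad k=1,\dots,n.
\end{aligned}
\end{equation}
The unknowns are the species densities $\vr_k$, their sum $\vr$, the velocity $\vu$ and the temperature $\vt$. The stress is $\vT=2\vr\D-\pi{\bf I}$, where $\D=\frac12(\nabla\vu+\nabla\vu^T)$. We write $Y_k=\vr_k/\vr$, and abbreviate $L^p(0,T;X)$ to $L^pX$.

Section \ref{S:CR} contains the constitutive relations and the main results. Section \ref{S:app} introduces the approximate system, which is solved in Section \ref{S:Gal} and renormalized in Section \ref{S:ren}. In Section \ref{S:lim} we pass to the limit. Section \ref{S:flux} shows that the flux of kinetic energy need not be integrable.

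\section{Constitutive relations. Main results}\label{S:CR}

\subsection{Pressure and energy}
As in \cite{MPZ}, the specific heats at constant volume equal $1$ and the molar masses $m_k>0$ are arbitrary. We set
$$\pi=\pi_m+a\vr^\gamma,\qquad \pi_m=\sum_kp_k,\qquad p_k=\frac{\vr_k\vt}{m_k},\qquad E=\frac12\vr|\vu|^2+\vr\vt+P,\qquad P=\frac{a\vr^\gamma}{\gamma-1}.$$
Here $a\ge0$ and $1<\gamma<3$. The main case is $a=0$, the ideal gas mixture.

\subsection{Diffusion fluxes}
Let $\sqrt Y=(\sqrt{Y_k})_{k=1}^n$, let $\Pi=I-\sqrt Y\otimes\sqrt Y$, and put
\begin{equation}\label{F}
\vG_k=\frac{2\nabla\sqrt{\vr_k}+\sqrt{\vr_k}\,\nabla\log\vt}{m_k},\qquad \vF_k=-\sqrt{\vr_k}\sum_lA_{kl}\vG_l .
\end{equation}
The matrix $A(\vr,\vt,Y)$ is symmetric, and continuous for $\vr,\vt>0$ and $Y$ in the closed simplex. For some $0<c\le C$ we assume
\begin{equation}\label{A}
c(1+\vt)|\Pi\xi|^2\le\xi\cdot A\xi\le C(1+\vt)|\Pi\xi|^2,\qquad\xi\in\R^n.
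\end{equation}
Hence $\sum_k\vF_k=0$ and $|\vF|\le C\sqrt\vr\,(1+\vt)|\Pi\vG|$.

\begin{rmk}\rm
Since $\nabla p_k-Y_k\nabla\pi_m=\vt\sqrt{\vr_k}(\Pi\vG)_k$, the fluxes of \cite{MPZ} correspond to $A$ being a scalar multiple of $\Pi$. The general Maxwell--Stefan equations are
$$\nabla p_k-Y_k\nabla\pi_m=\sum_{l\ne k}\frac{p_kp_l}{\pi_m{\cal D}_{kl}}\Big(\frac{\vF_l}{\vr_l}-\frac{\vF_k}{\vr_k}\Big),\qquad\sum_k\vF_k=0.$$
They are covered for any continuous ${\cal D}_{kl}={\cal D}_{lk}$ comparable to $1+\vt$. Indeed, as in \cite{HJT}, for ${\bf J}_k=\vF_k/\sqrt{\vr_k}$ they read $M{\bf J}=-\Pi\vG$, $\Pi{\bf J}={\bf J}$. Here $M$ is symmetric, with
$$\xi\cdot M\xi=\sum_{k<l}\frac{\vr\vt}{\pi_mm_km_l{\cal D}_{kl}}\big(\sqrt{Y_l}\,\xi_k-\sqrt{Y_k}\,\xi_l\big)^2 .$$
By Lagrange's identity this is comparable to $|\Pi\xi|^2/(1+\vt)$. Thus $A=(M+I-\Pi)^{-1}\Pi$ satisfies \eqref{A}.
\end{rmk}

\subsection{Heat flux}
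We take $\vQ=\sum_k(1+1/m_k)\vt\vF_k-\kappa\nabla\vt$ and $\kappa=\kappa_1(\vt)+\kappa_2(\vr,\vt)$. Both parts are continuous, and for some $B\ge2$
\begin{equation}\label{kap}
c(1+\vt^B)\le\kappa_1\le C(1+\vt^B),\qquad c\vr(1+\vt^2)\le\kappa_2\le C\vr(1+\vt^B).
\end{equation}
This includes the conductivity $\kappa_0+\vr+\vr\vt^2+\beta\vt^B$ of \cite{MPZ}, and also $(1+\vr)(1+\vt^B)$. We write
$$\vQ=-\nabla K(\vt)+\vQ_2,\qquad K(\vt)=\int_0^\vt\kappa_1,\qquad\vQ_2=\vt\sum_k\frac{\vF_k}{m_k}-\kappa_2\nabla\vt .$$

\subsection{Species production rates}
The functions $\omega_k(\vt,\vr_1,\dots,\vr_n)$ are bounded and continuous. When all $\vr_k>0$ they satisfy
\begin{equation}\label{om}
\sum_k\omega_k=0,\qquad\sum_k\omega_k\mu_k\le0,\qquad\text{where }\ \mu_k=\frac1{m_k}\Big(1+\log\frac{\vr_k}{m_k}\Big).
\end{equation}
The Gibbs functions are $\vt(1-\log\vt+\mu_k)$, so the inequality is the second law for the reactions.

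\subsection{Weak formulation and the main results}
The initial data satisfy
\begin{equation}\label{data}
\vr_k^0\ge0,\quad\vr^0=\sum_k\vr_k^0\not\equiv0,\quad\sqrt{\vr^0}\in H^1,\quad\vt^0>0,\quad\vr^0\big(|\vu^0|^2+\vt^0+|\log\vt^0|\big)\in L^1 .
\end{equation}
The condition $\sqrt{\vr^0}\in H^1$ starts the B-D estimate. It is not listed in the theorem of \cite{MPZ}, but the B-D estimate there needs it too.

All equations are tested with $\phi\in C_c^\infty([0,T)\times\Omega)$. For a quantity $z$ with initial value $z^0$, the symbol $\cL[z]$ stands for $\pt(\vr z)+\Div(\vr z\vu)$ together with the initial condition:
$$\langle\cL[z],\phi\rangle=-\iQ\vr z(\pt\phi+\vu\cdot\nabla\phi)-\iO\vr^0z^0\phi(0).$$
Fix a smooth nonincreasing $\zeta$ on $[0,\infty)$ that equals $1$ on $[0,1]$, is positive on $[0,2)$, and vanishes on $[2,\infty)$.

A {\it weak solution} consists of $\vr_k\ge0$, $\vu$ and $\vt>0$ such that, for some $r>2$,
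\begin{equation}\label{class}
\begin{gathered}
\sqrt\vr\in L^\infty H^1,\quad\sqrt\vr\,\vu\in L^\infty L^2,\quad\vr\vt\in L^\infty L^1,\quad\sqrt{\vr_k},\ \vt,\ \vt^{B/2}\in L^2H^1,\\
\sqrt\vr\,\nabla\vu\in L^2(Q_T),\quad\pi/\sqrt\vr\in L^r(Q_T),\quad K(\vt),\ \vQ_2,\ \vF_k\in L^1(Q_T).
\end{gathered}
\end{equation}
On $\{\vr=0\}$ we set $\vu$, $\nabla\vu$, $\vF_k$ and $\pi/\sqrt\vr$ equal to zero. Elsewhere $\nabla\vu$ is defined, as in \cite{LV}, by the distributional identity
\begin{equation}\label{grad}
\nabla(\vr\vu)=\vr\nabla\vu+\vu\otimes\nabla\vr .
\end{equation}
The following must hold:
\begin{itemize}
\item[-] the species equations $\cL[Y_k]+\Div\vF_k=\vr\vt\omega_k$, whose sum is the continuity equation;
\item[-] the momentum equation $\cL[\vu]=\Div\vT$;
\item[-] the thermal energy equation
\begin{equation}\label{th}
\cL[\vt]-\Delta K(\vt)+\Div\vQ_2=2\vr|\D|^2-\pi_m\Div\vu;
\end{equation}
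\item[-] the total energy equation
\begin{multline}\label{tot}
\iQ\Big(E\pt\phi+\big((\vr\vt+P)\vu-\vT\vu+\vQ_2\big)\cdot\nabla\phi+K(\vt)\Delta\phi\Big)+\iO E^0\phi(0)\\
+\lim_{L\to\infty}\iQ\frac12\vr|\vu|^2\zeta\Big(\frac{|\vu|}L\Big)\vu\cdot\nabla\phi=0 .
\end{multline}
\end{itemize}
If $\vr|\vu|^3\in L^1(Q_T)$, then \eqref{tot} is the formulation of \cite{MPZ}. In any case it gives $\iO E(t)=\iO E^0$ for a.e.\ $t$.

\begin{thm}\label{main}
Let $n\ge1$, $a\ge0$, $1<\gamma<3$, $B\ge2$, and assume \eqref{A}--\eqref{om}. For all data \eqref{data} and all $T>0$, system \eqref{sys} has a weak solution. This solution also satisfies
\begin{equation}\label{ren}
\cL[\beta(\vu)]=\Div\big(\vT\beta'(\vu)\big)-\vT:\beta''(\vu)\nabla\vu
\end{equation}
for every $\beta\in C^2(\R^3)$ with bounded first and second derivatives.
\end{thm}

The limit in \eqref{tot} cannot be replaced by a Lebesgue integral of the flux.

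\begin{thm}\label{sharp}
There are data satisfying \eqref{data} for which every weak solution has $\int_0^t\iO\vr|\vu|^3=\infty$ for all $t\in(0,T)$.
\end{thm}

\begin{rmk}\rm
Theorem \ref{main} dispenses with the singular and radiative pressures of \cite{MPZ}; it does not treat them when they are present. We do not claim a local entropy balance. We also do not know whether $\vr|\vu|^3$ is integrable for better data, for instance for bounded $\vu^0$.
\end{rmk}

\section{Approximation}\label{S:app}

Let $\ep>0$ be small. Choose smooth data with $\vr^0_{k,\ep}>0$ and $\vr^0_\ep,\vt^0_\ep\in[3\ep,1/(2\ep)]$, such that
$$\sqrt{\vr^0_\ep}\ \text{ converges in }H^1,\qquad\sqrt{\vr^0_\ep}\,\vu^0_\ep\ \text{ in }L^2,\qquad\vr^0_{k,\ep},\ \vr^0_\ep\vt^0_\ep,\ \vr^0_\ep\log\vt^0_\ep\ \text{ in }L^1$$
to the corresponding quantities in \eqref{data}. To obtain them, truncate and mollify $\vu^0,\vt^0,Y^0$, then mollify $\sqrt{\vr^0}$ and add a small constant, and take a slow diagonal sequence.

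The density is confined to $(\ep,2/\ep)$ by the convex potential
$$w(\vr)=\Big(\frac\ep{\vr-\ep}-1\Big)_+^6+\Big(\frac{1/\ep}{2/\ep-\vr}-1\Big)_+^6 .$$
It vanishes on $[2\ep,1/\ep]$ and satisfies
\begin{equation}\label{w}
|(\sqrt w)'|^2\le w'',\qquad|w'|+w''\le C_\ep(1+w^{4/3}).
\end{equation}

The thermal unknown is a real function $e$, and the temperature is $\vt=\tau(e)$. Here $\tau$ is smooth, $0\le\tau'\le1$, $\tau(s)=s$ on $[2\ep,1/\ep]$, and $\tau'=0$ outside $[\ep,2/\ep]$. Thus $\ep\le\vt\le2/\ep$. All constitutive functions are evaluated at this $\vt$.

With $[\,\cdot\,]_\ep$ denoting mollification in $x$, put
$$\Sigma=\min\big\{2|[\sqrt\vr\,\D]_\ep|^2,1/\ep\big\},\qquad f=\Sigma-\pi_m\Div\vu,\qquad\vq=-\kappa\nabla e+\vt\sum_k\frac{\vF_k}{m_k}.$$
The approximate system consists of the continuity equation and
\begin{align}
&\pt\vu+(\vu\cdot\nabla)\vu=\Div(\vT/\vr)+\vr^{-2}\vT\nabla\vr-\nabla w'(\vr)+\ep^2\nabla\Delta\vr,\label{au}\\
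&\cL[e]+\Div\vq=f,\label{ae}\\
&\cL[Y_k]+\Div\vF_k=\vr\vt\omega_k,\label{aY}
\end{align}
with $e(0)=\vt^0_\ep$. Equation \eqref{au} is the momentum equation, with two extra forces, divided by $\vr$. We set
$$\Lambda=\kappa|\nabla\log\vt|^2+(1+\vt)|\vG|^2 .$$
From now on $C$ is independent of all approximation and truncation parameters, unless a subscript says otherwise.

\begin{thm}\label{appr}
The approximate system has a weak solution with $\ep<\vr<2/\ep$ a.e., $\vr_k\ge0$, $\vr\in L^2H^2$, $\vu,e\in L^\infty L^2\cap L^2H^1$ and $w'(\vr)\in L^1W^{1,1}$. It satisfies
\begin{gather}
\|\sqrt\vr\|_{L^\infty H^1}+\|\sqrt\vr\,\vu\|_{L^\infty L^2}+\|\vr\vt\|_{L^\infty L^1}+\|\sqrt\vr\,\nabla\vu\|_{L^2L^2}+\ep\|\Delta\vr\|_{L^2L^2}\le C,\label{b1}\\
\|\Lambda\|_{L^1L^1}+\|(\log\vt,\vt,\vt^{B/2},\sqrt{\vr_k})\|_{L^2H^1}+\|P\|_{L^{5/3}L^{5/3}}\le C,\label{b2}\\
\iQ\Big(\frac12\vr|\vu|^2+(T-t)\big(2\vr|\D|^2-\pi\Div\vu\big)\Big)\le\frac T2\iO\vr^0_\ep|\vu^0_\ep|^2+C\ep .\label{kin}
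\end{gather}
\end{thm}

We record a consequence. By H\"older's inequality and \eqref{b1},
\begin{equation}\label{hol}
\iO\vr(1+\vt)^{b+1/2}\le\|\vr(1+\vt)\|_1^{1/2}\|\vr\|_3^{1/2}\|(1+\vt)^b\|_3\le C\|(1+\vt)^{b/2}\|_{H^1}^2 .
\end{equation}
Taking $b=2$, and using $5\gamma/3>2\gamma-1$, we find $r>2$ such that
\begin{equation}\label{b3}
\|\vr(1+\vt)^{5/2}\|_{L^1L^1}+\|\pi/\sqrt\vr\|_{L^rL^r}+\|\vT/\sqrt\vr\|_{L^2L^2}+\|f\|_{L^1L^1}\le C .
\end{equation}

We shall use the following elementary form of the Aubin--Lions lemma, which follows by approximation with Fej\'er means.

\medskip
\noindent{\bf (C)} {\it A sequence bounded in $L^1W^{1,1}$ is precompact in $L^1(Q_T)$ if each of its spatial Fourier coefficients is precompact in $L^1(0,T)$, for instance if each is bounded in $W^{1,1}(0,T)$.}

\section{The Galerkin level (proof of Theorem \ref{appr})}\label{S:Gal}

\subsection{The scheme}
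Let $X_N$ be the space of real trigonometric polynomials of degree at most $N$. Let $\nu=\nu(\ep)>0$ be a number to be fixed below. The unknowns are $\vr,\xi_0,\dots,\xi_{n-1}\in X_N$ and $\vm\in X_N^3$, with $\ep<\vr<2/\ep$. The other quantities are determined by
$$\vu=\vm/\vr,\qquad\xi_0=\nu e-1/\tau(e),\qquad\xi_k=\mu_k-\mu_n\quad(1\le k<n),\qquad\sum_k\vr_k=\vr .$$

The map $e\mapsto\xi_0$ is smooth, increasing and bi-Lipschitz. With $\xi_n=0$ we have $\vr_k=m_k\exp(m_k(\xi_k+\mu_n)-1)>0$, and the constraint determines $\mu_n$ uniquely and smoothly. The vector $\xi=(\xi_1,\dots,\xi_{n-1})$ is the gradient of
$$H=\sum_k\frac{\vr_k}{m_k}\log\frac{\vr_k}{m_k}$$
restricted to $\{\sum_k\vr_k=\vr\}$. The Hessian of $H$ is positive definite, hence so is the matrix $(\partial\vr_k/\partial\xi_l)_{k,l<n}$.

We impose $\pt\vr+\Div\vm=0$ pointwise, which is possible because $\Div\vm\in X_N$. We test \eqref{au} with $X_N^3$ and \eqref{ae} with $X_N$. For $k<n$ we add $N^{-1}\pt\xi_k$ to the left side of \eqref{aY} and test with $X_N$. The initial values are the $L^2$ projections of the data of Section \ref{S:app}, expressed in these unknowns. They converge in $C^1$, and we take $N$ large.

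This is a system of ordinary differential equations with continuous coefficients and positive definite mass matrices. Peano's theorem gives a local solution.

\subsection{Energy and entropy estimate}
Put $W=w(\vr)+\frac12\ep^2|\nabla\vr|^2$. Testing \eqref{au} with $\vm$ gives
\begin{equation}\label{en}
\Dt\iO\Big(\frac12\vr|\vu|^2+W\Big)+2\iO\vr|\D|^2=\iO\pi\Div\vu .
\end{equation}
Since $\pi\le C_\ep$, it follows that $\int\!\!\iO\vr|\D|^2\le C_\ep$, independently of $\nu$ and $N$. The continuity equation gives $\Dt\iO P=-\iO a\vr^\gamma\Div\vu$.

The $n$ expressions $\cL[Y_k]+\Div\vF_k-\vr\vt\omega_k$ add up to zero. Testing the first $n-1$ of them with $\xi_k$ and summing therefore amounts to testing all of them with $\mu_k$. By \eqref{om},
$$\Dt\iO\Big(H+\frac{|\xi|^2}{2N}\Big)+\iO\frac{\pi_m}\vt\Div\vu-\sum_k\iO\frac{\vF_k}{m_k}\cdot\nabla\log\vr_k\le0 .$$

Next we test \eqref{ae} with $1+\xi_0=1-1/\vt+\nu e$. Let $\Phi(e)=\int_1^e(1-1/\tau)$. Then $\Phi(e)\ge\vt-1-\log\vt$, with equality for $e\in[2\ep,1/\ep]$. We also have
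$$\nabla e\cdot\nabla\vt\ge|\nabla\vt|^2,\qquad0\le\iO\Sigma\le2\iO\vr|\D|^2,\qquad-\sum_k\frac{\vF_k}{m_k}\cdot\nabla\log(\vr_k\vt)=\vG\cdot A\vG .$$
When we add all these relations, the terms $\pi_m\Div\vu$ and $\pi_m\vt^{-1}\Div\vu$ cancel. As $\Sigma\geq0$, we are left with
\begin{multline*}
\Dt\iO\Big(\frac12\vr|\vu|^2+P+W+H+\frac{|\xi|^2}{2N}+\vr\Phi(e)+\frac\nu2\vr e^2\Big)+\iO\big(\kappa|\nabla\log\vt|^2+\vG\cdot A\vG+\nu\kappa|\nabla e|^2\big)\\
\le\nu\iO\Big(fe+\vt\sum_k\frac{\vF_k}{m_k}\cdot\nabla e\Big)\le\frac\nu2\iO\big(\vr e^2+\kappa|\nabla e|^2\big)+\nu C_\ep\iO\big(1+\vr|\D|^2+\vG\cdot A\vG\big).
\end{multline*}
We fix $\nu$ so small that $\nu C_\ep\le\frac12$, and that both $\nu C_\ep\int\!\!\iO(1+\vr|\D|^2)$ and $\nu\iO\vr^0_\ep(\vt^0_\ep)^2$ are at most $1$. Gronwall's lemma then yields
\begin{multline}\label{ent}
\sup_t\iO\Big(\vr|\vu|^2+P+W+\sum_k|\vr_k\log\vr_k|+\vr\vt+\vr|\log\vt|+\nu\vr e^2+\frac{|\xi|^2}N\Big)\\
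+\int\!\!\iO\big(\kappa|\nabla\log\vt|^2+(1+\vt)|\Pi\vG|^2+\nu|\nabla e|^2\big)\le C .
\end{multline}

For fixed $N$ this bounds all the unknowns. In particular $\vr(t)$ is uniformly Lipschitz. Since $w$ blows up like a sixth power and $\iO w\le C$, the density stays away from $\ep$ and $2/\ep$. The solution therefore exists on $[0,T]$.

By \eqref{ent} the densities $\vr(t)$ are uniformly integrable, and their mass is bounded from below. Moreover, at least half of the mass lies in a set $\{|\log\vt(t)|\le C\}$. This set thus has measure at least $c>0$. Poincar\'e's inequality and \eqref{kap} give
\begin{equation}\label{poi}
\|(\log\vt,\vt,\vt^{B/2})\|_{L^2H^1}\le C .
\end{equation}

\subsection{The B-D estimate}
Let ${\bf v}=\vu+2\nabla\log\vr$. The continuity equation holds pointwise, so
$$\vr(\pt+\vu\cdot\nabla)\partial_i\log\vr=-\partial_l(\vr\,\partial_iu_l).$$
Moreover, $\vr{\bf v}=\vm+2\nabla\vr$ belongs to $X_N^3$. We may therefore test \eqref{au} with $\vr{\bf v}$. Adding \eqref{en}, we obtain the identity of Bresch and Desjardins:
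\begin{multline}\label{BDid}
\Dt\iO\Big(\frac12\vr|\vu|^2+\frac12\vr|{\bf v}|^2+2P+2W\Big)\\
+2\iO\big(\vr|\nabla\vu|^2+\nabla\pi\cdot\nabla\log\vr+w''|\nabla\vr|^2+\ep^2|\Delta\vr|^2\big)=2\iO\pi_m\Div\vu .
\end{multline}

The barotropic part of the pressure contributes $\frac{8a}\gamma|\nabla\vr^{\gamma/2}|^2$. For the molecular part we decompose the forces as in \cite{MPZ}. Put ${\bf g}=\sum_k\sqrt{Y_k}\vG_k$ and $\hat m=\sum_km_kY_k$. Then
$$\vG=\sqrt Y{\bf g}+\Pi\vG,\qquad\nabla\pi_m=\vt\sqrt\vr\,{\bf g},\qquad\sum_km_k\sqrt{Y_k}\vG_k=2\nabla\sqrt\vr+\sqrt\vr\,\nabla\log\vt .$$
Hence $|\hat m{\bf g}-2\nabla\sqrt\vr|\le\sqrt\vr|\nabla\log\vt|+C|\Pi\vG|$. Consequently
$$\nabla\pi_m\cdot\nabla\log\vr\ge c\vt|\nabla\sqrt\vr|^2-CZ,\qquad(1+\vt)|\vG|^2\le C(1+\vt)|\nabla\sqrt\vr|^2+CZ,$$
where $Z=(1+\vt)(\vr|\nabla\log\vt|^2+|\Pi\vG|^2)$. By \eqref{ent} and \eqref{kap}, $Z$ is bounded in $L^1(Q_T)$.

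The right side of \eqref{BDid} is at most $\iO\vr|\nabla\vu|^2+C\iO\vr\vt^2$, and
$$\iO\vr\vt^2\le\|\vr\|_{3/2}\|\vt\|_6^2\le C\big(1+\|\nabla\sqrt\vr\|_2^2\big)\|\vt\|_6^2 .$$
Since $|\nabla\sqrt\vr|^2\le C\vr(|\vu|^2+|{\bf v}|^2)$, Gronwall's lemma applies thanks to \eqref{poi}. It gives \eqref{b1} and bounds $\vt|\nabla\sqrt\vr|^2$, $a|\nabla\vr^{\gamma/2}|^2$ and $w''|\nabla\vr|^2$ in $L^1(Q_T)$. This bounds $\Lambda$, and then $\nabla\sqrt{\vr_k}$ by \eqref{F}. The embedding $L^\infty L^2\cap L^2H^1\subset L^{10/3}(Q_T)$ bounds $P$. We have proved \eqref{b2}.

\subsection{Passage to the limit with $N$}
Here $\ep$ is fixed, and we pass to subsequences without comment. By \eqref{w}, $\sqrt w$ is bounded in $L^\infty L^2\cap L^2H^1$. So $w$ is bounded in $L^{5/3}$, $w'$ and $w''$ in $L^{5/4}$, and $\nabla w'(\vr)$ in $L^{10/9}$.

The density is bounded in $L^2H^2$ and $\pt\vr$ in $L^\infty H^{-1}$. Thus $\vr_N\to\vr$ in $L^2H^1$, and $\ep<\vr<2/\ep$ a.e.\ by Fatou's lemma.

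The equations bound each Fourier coefficient of $\vu_N$, $\vr_Ne_N$ and $\vr_{k,N}+\xi_{k,N}/N$ in $W^{1,1}(0,T)$. Moreover, $\xi_{k,N}/N\to0$ in $L^\infty L^2$ by \eqref{ent}. By (C) and interpolation, $\vu_N$, $e_N$ and $\vr_{k,N}$ converge a.e.\ and in $L^2(Q_T)$.

Next, $\sqrt\vr\,\nabla\vu=\nabla(\sqrt\vr\,\vu)-\vu\otimes\nabla\sqrt\vr$, and both $\sqrt\vr\,\vu$ and $\vu\otimes\nabla\sqrt\vr$ converge in $L^1$. Hence $\Sigma_N\to\Sigma$ in measure, and $\Sigma_N$ is bounded. Also $w'(\vr_N)\to w'(\vr)$ in $L^1$. Each remaining term is a product of a strongly and a weakly convergent sequence in $L^2$.

The limit therefore solves \eqref{au}--\eqref{aY}, the equation for $k=n$ following by subtraction. Bounds \eqref{b1} and \eqref{b2} persist by lower semicontinuity. So does \eqref{kin}, which is \eqref{en} multiplied by $T-t$ and integrated; note that $\iO W(0)\le C\ep$. $\Box$

\section{Renormalization}\label{S:ren}

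\subsection{A chain rule}
Let $z_\delta$ denote mollification in $(t,x)$. We use the commutator lemma of DiPerna and Lions \cite[Lemma II.1]{DL} in the following form. If $1\le p<\infty$, $\vr\in W^{1,p}_{loc}$ and $z\in L^{p'}_{loc}$, then
$$\big(\pt(\vr z)-z\pt\vr\big)_\delta-\vr\,\pt z_\delta\to0\quad\text{in }L^1_{loc}.$$
Below, $\|R\|$ is the total variation of a measure on $[0,T)\times\Omega$.

\begin{lemma}\label{chain}
Let $1\le p<\infty$. Let $0\le\vr\in W^{1,p}(Q_T)$ have trace $\vr^0\in W^{1,p}(\Omega)$, let $\vm=\vr\vu\in L^1W^{1,1}$, and let $\pt\vr+\Div\vm=0$. Let $z\in L^{p'}(Q_T)\cap L^2H^1$ take values in $\R^d$, with $|\vm|(|z|+|\nabla z|)\in L^1$ and $\vr^0z^0\in L^1$. Suppose that
$$\cL[z]=\Div q+g+R,\qquad q\in L^2(Q_T),\quad g\in L^1(Q_T),\quad\|R\|<\infty .$$
Then for every $\beta\in C^2(\R^d)$ with bounded $\beta'$ and $\beta''$,
$$\cL[\beta(z)]=\Div(\beta'(z)q)-q:\beta''(z)\nabla z+\beta'(z)g+R_\beta,\qquad\|R_\beta\|\le\|\beta'\|_\infty\|R\| .$$
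\end{lemma}

\pf Take a smooth function $\tilde z$ on $\Omega$. For $t<0$ set $\vr=\vr^0$, $z=\tilde z$, and let $\vm,q,g$ vanish. The equation then holds on $(-1,T)\times\Omega$, with $R$ replaced by $\tilde R=R+\vr^0(z^0-\tilde z)\delta_{t=0}$.

All terms in $\Div(z\vm)=-z\pt\vr+\vm\cdot\nabla z$ are integrable, so this product rule is valid. The commutator lemma gives
$$\vr\,\pt z_\delta=\Div q_\delta+g-\vm\cdot\nabla z+\tilde R_\delta+o(1)\quad\text{in }L^1_{loc}.$$
Multiply by $\beta'(z_\delta)$, and write the left side as $\pt(\vr\beta(z_\delta))+\beta(z_\delta)\Div\vm$. As $\nabla z_\delta\to\nabla z$ and $q_\delta\to q$ in $L^2_{loc}$, we can let $\delta\to0$ in every term but $\beta'(z_\delta)\tilde R_\delta$. That term has $L^1$ norm at most $\|\beta'\|_\infty\|\tilde R\|$.

This proves the claim with initial value $\beta(\tilde z)$ and with $\tilde R$ in the bound. Finally let $\vr^0\tilde z\to\vr^0z^0$ in $L^1$. $\Box$

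\subsection{Truncated equations}
The level $j\ge2$ runs through the powers of $2$. We use three families of cut-off functions.
\begin{itemize}
\item[-] $\vb_j(y)=j\vb(y/j)$. Here $\vb:\R^3\to\R^3$ is smooth and bounded together with $\vb'$ and $\vb''$, $\vb(y)=y$ for $|y|\le1$, and $|\vb(y)|\ge1$ for $|y|\ge1$.
\item[-] $\chi_j\in C_c^\infty(0,\infty)$, with $0\le\chi_j\le1$, $\chi_j=1$ on $[1/j,j]$, and $|s\chi_j'(s)|\le j^{-2}$. We let $\chi_j^+$ equal $1$ on $[0,j]$ and $\chi_j$ beyond, and put $\chi_\infty^+=1$.
\item[-] $S_j(s)=\int_0^s\zeta(\sigma/j)\zeta(1/(j\sigma))\,d\sigma$ and $K_j(s)=\int_0^s\kappa_1S_j'$, both extended by zero to $s\le0$. Thus $S_j'$ increases with $j$, equals $1$ on $[1/j,j]$, and is supported in $[1/(2j),2j]$.
\end{itemize}
In the next two lemmas we consider the solution of Theorem \ref{appr}, with $\ep$ small in terms of $j$.

\begin{lemma}\label{Lu}
The function $z=\chi_j(\vr)\vb_j(\vu)$ satisfies
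$$\cL[z]=\Div\big(\chi_j(\vr)\vb_j'(\vu)\vT+q'\big)+R+g',$$
where $\|R\|_{L^1}\le C/j$ and $\|q'\|_{L^1}+\|g'\|_{L^1}\le C_j\ep$.
\end{lemma}

\pf The pair $(\vr,\vu)$ belongs to $L^2H^1$, and its time derivative has the form $\Div L^2+L^1$. We apply Lemma \ref{chain} with weight $1$, zero transport field and $p=2$, to the function $\vr\chi_j(\vr)\vb_j(\vu)$ of this pair.

The term $\nabla w'(\vr)$ drops out, because it vanishes a.e.\ where $\chi_j(\vr)\ne0$. With $\Psi=\vr\chi_j(\vr)\vb_j'(\vu)$, the capillary term gives $q'=\ep^2\Delta\vr\,\Psi$ and $g'=-\ep^2\Delta\vr\Div\Psi$. Both are $O(\ep)$ by \eqref{b1}. What remains is
$$R=-\vT:\nabla\big(\chi_j(\vr)\vb_j'(\vu)\big)-\vr^2\chi_j'(\vr)\vb_j(\vu)\Div\vu .$$
Therefore
$$|R|\le C\frac{|\vT|}{\sqrt\vr}\Big(\frac{\sqrt\vr|\nabla\vu|}j+\frac{|\nabla\sqrt\vr|}{j^2}\Big)+\frac Cj\vr|\nabla\vu|,$$
and we conclude by \eqref{b1} and \eqref{b3}. $\Box$

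\begin{lemma}\label{Lt}
We have
\begin{equation}\label{b4}
\|\vr(1+\vt)^{B+5/4}\|_{L^1L^1}+\|\vQ_2\|_{L^1L^1}\le C .
\end{equation}
For $2\le l\le\infty$, the function $z=\chi_l^+(\vr)S_j(\vt)$ satisfies
\begin{equation}\label{tS}
\cL[z]=\Div\Big(\chi_l^+(\vr)\big(\nabla K_j(\vt)-S_j'(\vt)\vQ_2\big)\Big)+\chi_l^+(\vr)S_j'(\vt)f+R,
\end{equation}
where $\|R\|_{L^1}\le Cr_{j,\ep}+C_jl^{-2}$ and
$$r_{j,\ep}=\frac1j+\iO\vr^0_\ep(\vt^0_\ep-j)_++\int_{\{\vt>j\}}|f|+\int_{\{j\le\vt\le2j\}}\Lambda .$$
\end{lemma}

\pf The functions $\vu$, $e$ and $\nabla\vr$ lie in $L^{10/3}(Q_T)$, so $\vr\in W^{1,5/3}(Q_T)$. Also $\vq\in L^2$ and $\cL[\vr]=-\vr^2\Div\vu$. Thus Lemma \ref{chain} applies to the pair $(e,\vr)$, with $p=5/3$ and $R=0$.

First let $\beta(e)$ be convex and vanish for $e\le1$, with $\beta'$ and $e\beta''$ bounded. Where $e\ge1$ we have $1\le\vt\le e$, and by \eqref{A} and \eqref{kap}
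$$\vt|\vF||\nabla e|\le C\sqrt\kappa\,|\nabla e|\,\vt|\vG| .$$
Test the equation for $\beta(e)$ with nonincreasing functions of $t$ that tend to $1$. Young's inequality gives
\begin{equation}\label{lev}
\iQ\beta''(e)\kappa|\nabla e|^2\le C\Big(\iO\vr^0_\ep\beta(\vt^0_\ep)+\iQ\beta'(e)|f|+\iQ\beta''(e)\vt^2|\vG|^2\Big).
\end{equation}

Choose $\beta''(e)=e^{-5/4}$ for $e\ge2$. The right side of \eqref{lev} is then bounded. Since $e\le2\vt$ wherever $\tau'(e)\ne0$, and $\Lambda$ controls the region $e\le2$, we get
$$\iQ\kappa(1+\vt)^{-5/4}|\nabla\vt|^2\le C .$$
By \eqref{b1}, the set $\{\vt(t)\le C\}$ has measure bounded from below. Poincar\'e's inequality and \eqref{hol} with $b=B+3/4$ give the first bound in \eqref{b4}. The second follows from
$$|\vQ_2|\le C\Big(\kappa(1+\vt)^{-5/4}|\nabla\vt|^2+\Lambda+\vr(1+\vt)^{B+5/4}\Big),$$
where we used $B+5/4\ge3$.

Now take $\beta(e,\vr)=\chi_l^+(\vr)S_j(e)$. We have $S_j(e)=S_j(\vt)$, and $e=\vt$ on the support of $S_j'$. This gives \eqref{tS} with
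$$R=\chi_l^+(\vr)S_j''(\vt)\,\vq\cdot\nabla\vt+S_j'(\vt)\,\vq\cdot\nabla\chi_l^+(\vr)-\vr^2(\chi_l^+)'(\vr)S_j(\vt)\Div\vu .$$
The last two terms live on $\{\vr\ge1\}$. They are bounded by $C_jl^{-2}(\sqrt\Lambda\,|\nabla\sqrt\vr|+\vr|\nabla\vu|)$.

The first term lives on $\{\vt\le1/j\}\cup\{j\le\vt\le2j\}$. On the first set, $|S_j''|\le Cj$ and $|\vq||\nabla\vt|\le C\vt^2\Lambda$, which contributes at most $C/j$. On the second set, $|\vq||\nabla\vt|\le C(\kappa|\nabla e|^2+\vt^2|\vG|^2)$. There we apply \eqref{lev} with $\beta'(e)=1-\zeta(e_+/j)$, for which $\beta''=|S_j''|\le C/j$ on $[j,2j]$. $\Box$

\section{Passage to the limit $\ep\to0$ (proof of Theorem \ref{main})}\label{S:lim}

We restore the index $\ep$ and pass to subsequences freely.

\subsection{Pointwise convergence and the species equations}\label{S:pt}
By \eqref{aY} and the uniform bounds, criterion (C) applies to $\vr_{k,\ep}$. By Lemmas \ref{Lu} and \ref{Lt} it also applies, for each $j$, to $\vr_\ep\chi_j(\vr_\ep)\vb_j(\vu_\ep)$ and to $\vr_\ep S_j(\vt_\ep)$. Thus $\vr_{k,\ep}\to\vr_k$ a.e.\ and in $L^p(Q_T)$ for $p<3$. Moreover, $\vb_j(\vu_\ep)$ and $S_j(\vt_\ep)$ converge a.e.\ on $\{\vr>0\}$.

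By Fatou's lemma, $\liminf(|\vu_\ep|+|\log\vt_\ep|)<\infty$ a.e.\ on this set. Taking $j$ large at each point, we get
$$\vu_\ep\to\vu,\qquad\vt_\ep\to\vt\in(0,\infty)\qquad\text{a.e. on }\{\vr>0\}.$$
The temperature in vacuum will be defined in Section \ref{S:th}.

Let $\ell$ be the weak limit of $\log\vt_\ep$ in $L^2H^1$. Then $\ell=\log\vt$ on $\{\vr>0\}$, and for now $\nabla\vt$ means $\vt\nabla\ell$ there. We shall repeatedly use that the gradients of two Sobolev functions agree a.e.\ where the functions agree.

By \eqref{b3}, for every measurable $U\subset Q_T$,
$$\int_U\vr_\ep(1+\vt_\ep)^2\le C\Big(\int_U\vr_\ep\Big)^{1/5}.$$
Vitali's theorem then gives the following principle.

\medskip
\noindent{\bf (V)} {\it If $|h_\ep|\le C\sqrt{\vr_\ep}(1+\vt_\ep)$ and $h_\ep\to h$ a.e.\ on $\{\vr>0\}$, then $h_\ep\to h1_{\{\vr>0\}}$ in $L^2(Q_T)$.}
\medskip

Together with \eqref{b3}, this shows that $\pi_\ep/\sqrt{\vr_\ep}\to\pi/\sqrt\vr$ in $L^2$. Also $\vr_\ep\vu_\ep\to\vr\vu$ and $\vr_{k,\ep}\vu_\ep\to\vr_k\vu$ in $L^1$.

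The coefficients $\sqrt{\vr_k}A_{kl}(1+\vt)^{-1/2}$ converge in $L^2$ by (V). The sequence $\sqrt{1+\vt_\ep}\,\vG_\ep$ converges weakly in $L^2$, and by Egorov's theorem its limit is $\sqrt{1+\vt}\,\vG$ on $\{\vr>0\}$. Hence $\vF_{k,\ep}\rightharpoonup\vF_k$ in $L^1$. The reaction terms converge by (V), and the species equations follow.

In the same way, $S_j'(\vt_\ep)\vQ_{2,\ep}\rightharpoonup S_j'(\vt)\vQ_2$ in $L^1$, where $\vQ_2=0$ in vacuum. By lower semicontinuity, $\Lambda$ is integrable on $\{\vr>0\}$, and the limit satisfies \eqref{b4}.

\subsection{The momentum equation}\label{S:mom}
Let $\mathbb V$ be the weak limit of $\sqrt{\vr_\ep}\nabla\vu_\ep$ in $L^2$. Define $\nabla\vu=\mathbb V/\sqrt\vr$ on $\{\vr>0\}$, and $\nabla\vu=0$ elsewhere. Put $z_j=\chi_j(\vr)\vb_j(\vu)$.

Coefficients containing $\chi_j(\vr_\ep)$ or its derivative are bounded and converge a.e. Hence $z_j\in L^\infty(Q_T)\cap L^2H^1$, and
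\begin{equation}\label{dz}
\sqrt\vr\,\nabla z_j=\chi_j(\vr)\vb_j'(\vu)\sqrt\vr\,\nabla\vu+2\vr\chi_j'(\vr)\,\vb_j(\vu)\otimes\nabla\sqrt\vr .
\end{equation}
The last term is at most $C|\nabla\sqrt\vr|/j$. So $\sqrt\vr\,\nabla z_j\to\sqrt\vr\,\nabla\vu$ in $L^2$ as $j\to\infty$. Also $|z_j|\le C|\vu|$, and $z_j\to\vu$ a.e.

Letting $j\to\infty$ in $\nabla(\vr z_j)=\vr\nabla z_j+z_j\otimes\nabla\vr$ gives \eqref{grad}. In particular, $\vr\vu\in L^1W^{1,1}$ and $\vr\in W^{1,1}(Q_T)$.

For $h\in C_c^\infty(0,\infty)$, the chain and product rules now give
\begin{equation}\label{rc}
\cL[h(\vr)]=-\vr^2h'(\vr)\Div\vu .
\end{equation}
Inserting $\chi_j$ and using dominated convergence, we extend \eqref{rc} to $h=1/(1+\vr)$ and to $h=P/\vr$.

Next let $\ep\to0$ in Lemma \ref{Lu}. We obtain
$$\cL[z_j]=\Div q_j+R_j,\qquad q_j=\chi_j(\vr)\vb_j'(\vu)\vT\in L^2,\qquad\|R_j\|\le C/j .$$
Since $z_j$ is bounded, Lemma \ref{chain} applies with $p=1$. For $\beta$ as in Theorem \ref{main} it gives
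$$\cL[\beta(z_j)]=\Div(\beta'(z_j)q_j)-\frac{q_j}{\sqrt\vr}:\beta''(z_j)\sqrt\vr\,\nabla z_j+R_{j,\beta},\qquad\|R_{j,\beta}\|\le C\|\beta'\|_\infty/j .$$
As $j\to\infty$, both $q_j/\sqrt\vr$ and $\sqrt\vr\,\nabla z_j$ converge strongly in $L^2$. The left side converges by domination with $\vr(1+|\vu|)^2$. This proves \eqref{ren}. Linear functions $\beta$ give the momentum equation.

\subsection{Strong convergence of the viscous heating}
Let $\beta_L(y)=\frac12|y|^2\zeta(|y|/L)$. Then $|\beta_L'(y)|\le C|y|$ and $|\beta_L''|\le C$. Use $\beta_L$ in \eqref{ren} with the test function $T-t$, and let $L\to\infty$. By dominated convergence,
\begin{equation}\label{keq}
\iQ\Big(\frac12\vr|\vu|^2+(T-t)\big(2\vr|\D|^2-\pi\Div\vu\big)\Big)=\frac T2\iO\vr^0|\vu^0|^2 .
\end{equation}

We compare this with \eqref{kin}. There the pressure term converges, because $\pi_\ep/\sqrt{\vr_\ep}$ converges strongly in $L^2$ to a function that vanishes in vacuum. Fatou's lemma applies to the kinetic energy. Hence
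$$\limsup_{\ep\to0}\iQ(T-t)\vr_\ep|\D_\ep|^2\le\iQ(T-t)\vr|\D|^2 .$$
The weak limit of $\sqrt{\vr_\ep}\,\D_\ep$ equals $\sqrt\vr\,\D$ on $\{\vr>0\}$. Expanding the square, we find that $\sqrt{\vr_\ep}\,\D_\ep\to\sqrt\vr\,\D$ strongly in $L^2(Q_{T'})$ for every $T'<T$.

As $T$ was arbitrary, we may rename $T'$ as $T$. Thus
\begin{equation}\label{fL1}
f_\ep\to f:=2\vr|\D|^2-\pi_m\Div\vu\qquad\text{strongly in }L^1(Q_T).
\end{equation}

\subsection{The thermal energy equation}\label{S:th}
Let $y_j$ be the weak limit of $K_j(\vt_\ep)$ in $L^2H^1$. The functions $y_j$ are bounded and increase with $j$. On $\{\vr>0\}$ we have $y_j=K_j(\vt)$.

We may assume that $\int_{\{j\le\vt_\ep\le2j\}}\Lambda_\ep$ converges for every $j$. The limits are summable over the powers of $2$, so they tend to zero. The sequence $f_\ep$ is uniformly integrable by \eqref{fL1}, and $|\{\vt_\ep>j\}|\le Cj^{-2}$. Therefore $r_j:=\limsup_\ep r_{j,\ep}\to0$ as $j\to\infty$.

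Letting $\ep\to0$ in \eqref{tS}, we get
\begin{equation}\label{tL}
\cL[\chi_l^+(\vr)S_j(\vt)]=\Div\big(\chi_l^+(\vr)(\nabla y_j-S_j'(\vt)\vQ_2)\big)+\chi_l^+(\vr)S_j'(\vt)f+R,
\end{equation}
with $\|R\|\le Cr_j+C_jl^{-2}$.

\medskip
{\bf Temperature in vacuum.} We follow the idea of \cite{F}. Let $b=\vr/(1+\vr)$ and $\bar b(t)=\iO b$. By the Cauchy--Schwarz inequality,
$$\bar b\ge\Big(\iO\vr\Big)^2\Big/\iO\vr(1+\vr)\ge c>0 .$$
Let $\eta(t)$ be the solution of $\Delta\eta=\bar b-b$ with zero mean. Then $\eta$, $\nabla\eta$ and $\Delta\eta$ are bounded. By \eqref{rc}, $\pt b\in L^2H^{-1}$, so $\pt\eta\in L^2L^6$. Moreover, $\vr\vt\in L^2L^{3/2}$ and $\vr\vt\vu\in L^1(Q_T)$.

After mollification we can therefore test \eqref{tL}, for $l=\infty$, with $\psi(t)\eta$. Here $\psi$ is nonincreasing, has compact support in $[0,T)$, and tends to $1$. All terms except the one with $y_j$ are bounded uniformly in $j$ and $\psi$. With \eqref{b4} this gives
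$$c\iQ y_j\le\iQ\bar b\,y_j\le C+\iQ b\,y_j\le C+\iQ\vr K(\vt)\le C .$$

Thus $y_j\uparrow y$ in $L^1(Q_T)$, and $y=K(\vt)$ on $\{\vr>0\}$. We define $\vt=K^{-1}(y)$ on all of $Q_T$. If $y$ vanished on a set of positive measure, then $\vt_\ep\to0$ in measure there, contradicting the bound on $\log\vt_\ep$. So $\vt>0$ a.e.

Letting $j\to\infty$ in \eqref{tL} with $l=\infty$, we obtain \eqref{th} by dominated convergence.

\medskip
{\bf Regularity of the temperature.} It remains to show that $\vt,\vt^{B/2}\in L^2H^1$. Define $\Gamma_j$ on the range of $K_j$ by $\Gamma_j\circ K_j=S_j$. This is a $C^1$ diffeomorphism onto the range of $S_j$, with derivative $1/\kappa_1$ at corresponding points.

For finite $l$, the function $z=\chi_l^+(\vr)\Gamma_j(y_j)$ is bounded and lies in $L^2H^1$. It coincides with $\chi_l^+(\vr)S_j(\vt)$ on $\{\vr>0\}$. So it solves \eqref{tL}, and the flux $q$ in that equation lies in $L^2$.

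Apply Lemma \ref{chain} with $p=1$ and with $\beta$ given on the range of $S_j$ by
$$\beta(0)=0,\qquad\beta'(\Gamma_j(s))=-(1+s)^{-1/(B+1)},$$
extended so that $|\beta'|\le2$. Testing with $\psi(t)$ as above gives
$$\iQ\beta''(z)\,q\cdot\nabla z\le C+C_jl^{-2}.$$
Put $\lambda_j=(1+y_j)^{-(B+2)/(B+1)}$. We examine the integrand on three sets.
\begin{itemize}
\item[-] On $\{\vr=0\}$ it equals $\lambda_j|\nabla y_j|^2/(B+1)$.
\item[-] On $\{0<\vr\le l\}$ it equals $\lambda_j(\nabla y_j-S_j'\vQ_2)\cdot\nabla y_j/(B+1)$. Here $\nabla y_j=\kappa_1S_j'\nabla\vt$, and $\lambda_j\kappa_1S_j'\le C(1+\vt)^{-2}$. Since $|\vQ_2||\nabla\vt|\le C\vt^2\Lambda$, the integrand is at least $-C\Lambda$.
\item[-] On $\{\vr>l\}$ its modulus is at most $C_j(\Lambda+|\nabla\sqrt\vr|^2)$. This part of the integral tends to zero as $l\to\infty$.
\end{itemize}
Letting $l\to\infty$, we find $\int_{\{\vr=0\}}\lambda_j|\nabla y_j|^2\le C$. On $\{\vr>0\}$ we have directly $\lambda_j|\nabla y_j|^2\le C\Lambda$.

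Hence $(1+y_j)^{B/(2B+2)}$ is bounded in $L^2H^1$, and its limit $(1+K(\vt))^{B/(2B+2)}$ belongs to this space. By \eqref{kap}, both $\vt$ and $\vt^{B/2}$ are Lipschitz functions of that limit, so they belong to $L^2H^1$. On $\{\vr>0\}$ the gradient of $\vt$ agrees with the one used in Section \ref{S:pt}. This establishes \eqref{class}.

\subsection{The total energy equation}
Add \eqref{th}, equation \eqref{rc} with $h=P/\vr$, and equation \eqref{ren} with $\beta=\beta_L$. Let $L\to\infty$. All terms other than $\iQ\vr\beta_L(\vu)\vu\cdot\nabla\phi$ converge by dominated convergence, so this term converges as well. The source terms add up to
$$\big(2\vr|\D|^2-\pi_m\Div\vu\big)-a\vr^\gamma\Div\vu-\vT:\nabla\vu=0 .$$
We obtain \eqref{tot}, and Theorem \ref{main} is proved. $\Box$

\section{The flux of kinetic energy (proof of Theorem \ref{sharp})}\label{S:flux}

The data consist of thin, fast layers separated by vacuum. Choose $\varphi,\psi,\sigma\in C_c^\infty(1,2)$ such that $\int\varphi^2=1$, $0\le\psi\le1$, $\psi=1$ on the support of $\varphi$, and $\sigma=1$ near the support of $\psi$. For $j=1,2,\dots$ and $x_3\in[0,1)$ write $\varphi_j=\varphi(2^jx_3)$, and define $\psi_j$, $\sigma_j$ likewise. Starting from $E_1=1$, set
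$$L_j=\frac{2^j}{E_j},\qquad U_j=\exp(L_j^2),\qquad E_{j+1}=\frac1{U_j},\qquad t_j=\frac1{E_jU_j}.$$
Then $E_{j+1}\le E_j/2$, $2^jU_jt_j=L_j$, and $t_j\le L_j\exp(-L_j^2)$. We take
$$\vr^0=\sum_j2^jE_jU_j^{-2}\varphi_j^2,\qquad\vu^0=\sum_jU_j\sigma_j{\bf e}_1,\qquad\vt^0=1,\qquad\vr^0_k=\vr^0/n .$$
The $j$-th layer has mass $E_jU_j^{-2}$ and contributes $E_j$ to $\iO\vr^0|\vu^0|^2$. Also $\|\nabla\sqrt{\vr^0}\|_2^2\le C\sum_j4^jE_jU_j^{-2}<\infty$. So \eqref{data} holds.

Consider any weak solution. Constants may now depend on it, but not on $j$. The derivation of \eqref{rc} used only the continuity equation, \eqref{class} and \eqref{grad}. Subtracting \eqref{th} and \eqref{rc} for $h=P/\vr$ from \eqref{tot}, with test functions depending only on $t$, we get the kinetic energy equality for a.e.\ $t$.

Fix a large $j$. Put $\vV=\sum_{i\le j}U_i\sigma_i{\bf e}_1$ and ${\cal E}(t)=\iO\vr|\vu-\vV|^2$, and let a prime denote $\partial/\partial x_3$. Combine the kinetic energy equality with the momentum equation tested by $\vV$ and the continuity equation tested by $|\vV|^2/2$. Since $\Div\vV=0$, for a.e.\ $t$
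\begin{equation}\label{rel}
\frac{{\cal E}(t)}2+2\int_0^t\!\!\iO\vr|\D|^2=\frac{{\cal E}(0)}2+\int_0^t\!\!\iO\Big(\pi\Div\vu+2\vr\D:\nabla\vV-\vr u_3\vV'\cdot(\vu-\vV)\Big).
\end{equation}
Here ${\cal E}(0)=\sum_{i>j}E_i\le2\exp(-L_j^2)$.

For a smooth function $g(x_3)$, the continuity equation tested by $|g|^2$ gives
\begin{equation}\label{mass}
\Big|\,\|\sqrt{\vr(t)}\,g\|_2-\|\sqrt{\vr^0}\,g\|_2\Big|\le\|g'\|_\infty\int_0^t\|\sqrt\vr\,u_3\|_2 .
\end{equation}
Take $g=\vV'$, which vanishes where $\vr^0>0$. For $t\le t_j$ we get $\|\sqrt\vr\,\vV'\|_2\le C4^jU_jt_j\le CL_j^2$.

By \eqref{class}, $\int_0^t\iO\pi^2/\vr\le Ct^\alpha$ with $\alpha=1-2/r>0$. Moreover, $u_3=(\vu-\vV)_3$ and $|\vV'|\le C2^jU_j$. Applying Young's inequality and Gronwall's lemma to \eqref{rel}, we find for a.e.\ $t\le t_j$ and large $j$
$${\cal E}(t)\le C\exp(CL_j)\big(\exp(-L_j^2)+t_j^\alpha+t_jL_j^4\big)\le\exp(-\alpha L_j^2/2).$$
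Since $E_j\ge1/L_j$, this implies $L_j^2\operatorname{ess\,sup}_{t\le t_j}{\cal E}=o(E_j)$.

Now use \eqref{mass} with $g=U_j\psi_j$. Its right side is at most $CL_j\operatorname{ess\,sup}\sqrt{\cal E}=o(\sqrt{E_j})$. Therefore $U_j^2\iO\vr\psi_j^2=(1+o(1))E_j$ on $(0,t_j)$. On the support of $\psi_j$ we have $\vV=U_j{\bf e}_1$. So for large $j$ and a.e.\ $t\le t_j$,
$$\iO\vr\psi_j^2\le2E_jU_j^{-2},\qquad\iO\vr\psi_j^2|\vu|^2\ge\frac{E_j}2 .$$
H\"older's inequality gives $\iO\vr|\vu|^3\ge E_jU_j/4$. Hence
$$\int_0^{t_j}\!\!\iO\vr|\vu|^3\ge\frac14\qquad\text{for all large }j .$$
As $t_j\to0$, the function $\vr|\vu|^3$ is not integrable on $(0,t)\times\Omega$ for any $t>0$. $\Box$

\end{document}
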